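# A short proof of the friendly giant theorem for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vázquez proved that, for $p>2$, nontrivial nonnegative solutions of the fractional $p$-Laplacian evolution equation with zero exterior data are positive, lie below a separate-variable solution $U=t^{-1/(p-2)}F(x)$, and are asymptotic to it. We derive all of this from the usual $L^2$ comparison argument, by keeping one term that is normally discarded. The proof needs no time monotonicity, reflection principle or regularity theory, and it works on every bounded open set. It also gives the sharp rate $u/U=1+O(1/t)$, which Vázquez obtained only under a conjecture.

## 1. The result

### Setting

Let $N\ge1$, $0<s<1$, $p>2$, and let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set of diameter $R$. Write
$$
\alpha=\frac1{p-2},\qquad \Phi(a)=|a|^{p-2}a,\qquad Dv(x,y)=v(x)-v(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},
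$$
$$
J(v)=\frac1p\iint_{\mathbb R^{2N}}|Dv|^p\,d\mu,\qquad 
\mathcal E(v,\eta)=\iint_{\mathbb R^{2N}}\Phi(Dv)\,D\eta\,d\mu .
$$
Let $X=\{v\in W^{s,p}(\mathbb R^N):v=0\text{ a.e. outside }\Omega\}$. For the smooth domains of [V], this is the closure of $C_c^\infty(\Omega)$ [FSV].

The equation $Lv=g$ means that $\mathcal E(v,\eta)=\int_\Omega g\eta$ for all $\eta\in X$. Thus $L$ is the operator $\mathcal L_{p,s}$ of [V], the subdifferential in $L^2(\Omega)$ of the convex, lower semicontinuous functional $J$. By the theory of gradient flows [B, Ch. III], for every $u_0\in L^2(\Omega)$ the problem
$$
u_t+Lu=0,\qquad u(0)=u_0 \tag{1}
$$
has a unique *strong solution*. This means that $u\in C([0,\infty);L^2(\Omega))$ is locally Lipschitz for $t>0$, that $u(t)\in X$ for $t>0$, and that the equation holds for a.e. $t$.

For $0\le u_0\in L^1(\Omega)$, the solution is the limit of the strong solutions with data $\min(u_0,n)$. These increase with $n$, by Lemma 2 below. This is the solution obtained by $L^1$-continuity in [V, MRT].

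Inequalities between functions are meant for every indicated $t$ and a.e. $x$. They therefore hold everywhere for continuous representatives. We write $z_\pm=\max(\pm z,0)$ and $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$.

**Theorem.**

**(a)** *There is exactly one nonzero $F\ge0$ in $X$ with $LF=\alpha F$. Equivalently, $f=\alpha^{-\alpha}F$ is the only nonzero nonnegative solution in $X$ of $Lf=f$. The function $F$ is bounded, and has a positive lower bound on each compact subset of $\Omega$. The "friendly giant" $U(t)=t^{-\alpha}F$ is a strong solution of $U_t+LU=0$ for $t>0$.*

**(b)** *Every solution with $0\le u_0\in L^1(\Omega)$ satisfies $u(t)\le U(t)$ for all $t>0$.*

**(c)** *If also $u_0\ne0$, there are $\varepsilon,t_0,T>0$ such that*
$$
u(t)\ge\varepsilon tF\quad(0<t\le t_0),\qquad u(t)\ge U(t+T)\quad(t\ge t_0). \tag{2}
$$
*In particular, $u$ is uniformly positive on compact subsets of $\Omega\times(0,\infty)$, and*
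$$
0\le F-t^\alpha u(t)\le\frac{\alpha T}{t}\,F\qquad(t\ge t_0). \tag{3}
$$
*Hence $t^\alpha\|u(t)-U(t)\|_q\to0$ for every $1\le q\le\infty$.*

**(d)** *If $\Omega$ is smooth, or merely satisfies a uniform exterior ball condition, then $F$ is Hölder continuous on $\mathbb R^N$ and $F\le A\,d^s$ for some constant $A$. In particular, $F=0$ on $\partial\Omega$.*

The solutions $U(t+T)$ show that the rate $1/t$ in (3) is optimal.

### Previous results

For smooth domains, Vázquez [V] proved (a) and (d) (his Theorem 3.1), (b) (Theorem 3.2), positivity (Theorem 2.2), and convergence without a rate (Theorem 4.1). He obtained the rate (Theorem 6.1) under the conjecture that $u(t)\asymp d^s$. His proof runs as follows.

1. He rescales the equation and constructs an auxiliary supersolution.
2. He obtains $F$ as the limit of a rescaled orbit, using Bénilan–Crandall time monotonicity.
3. He upgrades to uniform convergence using a bound on $u_t$ and the global Hölder estimates of Iannizzotto, Mosconi and Squassina [IMS].
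4. He proves positivity by Aleksandrov reflection for the time-discretized problem, an argument for radial solutions, a chain of balls, and regularity again.

I know of no other proof of the full result, so [V] is the benchmark here. Related later work treats decay of the difference of two solutions [LL], asymptotic profiles of abstract homogeneous gradient flows [BB], elliptic and parabolic Hopf lemmas [DQ, IMP, WC], and interior Harnack inequalities [P].

### What is new

None of the four steps above is needed. Parts (a)–(c) are proved in Sections 2 and 3 from one pointwise inequality. Beyond the existence of the flow, the only outside input is the compactness of $X\subset L^2(\Omega)$. A single lower bound, Lemma 3, gives the positivity of $F$, the positivity of $u$, uniform convergence, its rate, and the uniqueness of $F$.

The conclusion is also stronger than in [V]. Estimate (3) is unconditional, and in (a)–(c) the set $\Omega$ need not be smooth or connected.

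Part (d) plays no role in the proof of (a)–(c). It is quoted from [IMS] in [V], and we could do the same. The Appendix proves it directly, so even that citation is unnecessary.

**Borrowed ideas.** Bonforte, Figalli and Ros-Oton [BFR] used a barrier linear in $t$, together with a lower bound on the kernel, for the fractional porous medium equation. They argue at a first contact point of smooth approximate solutions. Lemma 2 is an integrated substitute for that argument, which needs neither smoothness nor a linear operator. The same nonlocal effect underlies the Hopf lemma of [DQ]. Trapping a solution between time shifts of $U$ goes back to Aronson and Peletier [AP], and is used in [V, §6]. Solving sublinear equations by minimization is classical [BO].

## 2. Comparison with a gain

**Lemma 1.** *Let $v,w:\mathbb R^N\to\mathbb R$ be measurable and let $z=v-w$. If the two integrals on the left converge absolutely, then*
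$$
\mathcal E(v,z_+)-\mathcal E(w,z_+)\ \ge\ 2^{3-p}\iint z_+(x)\,z_-(y)^{p-1}\,d\mu . \tag{4}
$$

*Proof.* For $a\ge b$ we have $\Phi(a)-\Phi(b)\ge2^{2-p}(a-b)^{p-1}$. Indeed, the integral of $\Phi'(t)=(p-1)|t|^{p-2}$ over an interval of given length is least when the interval is centred at $0$.

By symmetry in $x$ and $y$, the left side of (4) equals
$$
2\iint_{\{Dz>0\}}\big(\Phi(Dv)-\Phi(Dw)\big)\,D(z_+)\,d\mu\ \ge\ 2^{3-p}\iint_{\{Dz>0\}}(Dz)^{p-1}D(z_+)\,d\mu .
$$
The last integrand is nonnegative. Keep only the pairs with $z(x)>0>z(y)$. For these, $D(z_+)=z_+(x)$ and $Dz\ge z_-(y)$. ∎

Put $\kappa=2^{3-p}R^{-N-sp}$. When $v,w\in X$, the right side of (4) is at least $\kappa\int_\Omega z_+\int_\Omega z_-^{p-1}$.

**Lemma 2.** *Let $v,w$ be locally Lipschitz maps from a time interval into $L^2(\Omega)$. Suppose that for a.e. $t$ we have $v,w\in X$, $\ Lv,Lw\in L^2(\Omega)$, and*
$$
(v_t+Lv)-(w_t+Lw)\ \le\ \kappa\int_\Omega(w-v)_+^{p-1}\,dy\qquad\text{in }\Omega. \tag{5}
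$$
*Then $\|(v-w)_+\|_2$ is nonincreasing in $t$. In particular, this holds for any two strong solutions.*

*Proof.* Let $z=v-w$. By (5) and Lemma 1, for a.e. $t$,
$$
\frac12\frac d{dt}\|z_+\|_2^2=\int_\Omega z_tz_+\le\kappa\int_\Omega z_+\int_\Omega z_-^{p-1}-\big(\mathcal E(v,z_+)-\mathcal E(w,z_+)\big)\le0. \qquad∎
$$

The right side of (5) is the gain. It allows a lower barrier to start from zero and grow.

**Lemma 3.** *Let $u$ be a strong solution with $0\le u_0\in L^2(\Omega)$, $u_0\neq0$. Let $\varphi\in X$ be such that $\varphi$ and $L\varphi$ are bounded. Then there are $\varepsilon,t_0>0$ with*
$$
u(t)\ge\varepsilon t\varphi\qquad(0<t\le t_0).
$$

*Proof.* By continuity, there are $m>0$ and $t_0\in(0,1]$ with $\int_\Omega u(t)\ge2m$ on $[0,t_0]$. Let $v=\varepsilon t\varphi$, where $\varepsilon\|\varphi\|_1\le m$. On $[0,t_0]$ we have $\int_\Omega(u-v)_+\ge m$, so Jensen's inequality gives
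$$
\kappa\int_\Omega(u-v)_+^{p-1}\ge\kappa|\Omega|^{2-p}m^{p-1}.
$$
On the other hand,
$$
v_t+Lv\le\varepsilon\|\varphi\|_\infty+\varepsilon^{p-1}\|L\varphi\|_\infty .
$$
So for small $\varepsilon$, (5) holds on $(0,t_0]$ with $w=u$. Since $\|(v-u)_+\|_2\to0$ as $t\to0$, Lemma 2 gives $v\le u$. ∎

Every $\varphi\in C_c^\infty(\Omega)$ is admissible in Lemma 3, by the standard formula
$$
L\varphi(x)=\int_{\mathbb R^N}\frac{\Phi\big(\varphi(x)-\varphi(x+h)\big)-\Phi\big(\varphi(x-h)-\varphi(x)\big)}{|h|^{N+sp}}\,dh. \tag{6}
$$
The two arguments of $\Phi$ are $O(|h|)$ and differ by $O(|h|^2)$. Hence the numerator is $O(\min(|h|^p,1))$, and the integral is bounded in $x$. To verify (6), restrict $\mathcal E(\varphi,\eta)$ to $|x-y|>\delta$, use the symmetry in $x,y$, and let $\delta\to0$.

## 3. Proof of the theorem

**Step 1: a bounded profile.** Let $\beta=2\int_{|h|>R}|h|^{-N-sp}\,dh$. Keeping only the pairs with exactly one point in $\Omega$ gives
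$$
\mathcal E(v,\eta)\ge\beta\int_\Omega\Phi(v)\,\eta\qquad\text{whenever } v,\eta\in X\text{ and }Dv\,D\eta\ge0. \tag{7}
$$
In particular, $pJ(v)\ge\beta\|v\|_p^p$. Since $p>2$, the functional
$$
E(v)=J(v)-\tfrac\alpha2\|v\|_2^2
$$
is coercive on $X$, and is negative at small nonzero multiples of any $v\ne0$.

The embedding $X\subset L^2(\Omega)$ is compact ([DPV, Theorem 7.1], applied in a ball containing $\Omega$). By this and Fatou's lemma, $E$ has a minimizer $F\neq0$. We may take $F\ge0$, since $E(|F|)\le E(F)$. The Euler–Lagrange equation is $LF=\alpha F$.

Let $M=(\alpha/\beta)^\alpha$ and $\eta=(F-M)_+$. By (7),
$$
\alpha\int_\Omega F\eta\ge\beta\int_\Omega F^{p-1}\eta .
$$
But $\beta F^{p-1}>\alpha F$ wherever $\eta>0$. Hence $F\le M$.

Since $\alpha(p-1)=\alpha+1$, the function $U=t^{-\alpha}F$ satisfies $LU=\alpha t^{-\alpha-1}F=-U_t$.

**Step 2: the profile is positive.** Given a compact set $K\subset\Omega$, take $\varphi\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Lemma 3, applied to the solution $U(1+t)$, gives
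$$
F\ge U(1+t_0)\ge\varepsilon t_0\quad\text{on }K.
$$

In Steps 3 and 4 we may assume $u_0\in L^2(\Omega)$. Indeed, (b) passes to the increasing limit that defines solutions with $L^1$ data. Also, (2) for the datum $\min(u_0,1)$ implies (2) for $u_0$.

**Step 3: the upper bound.** Since $F>0$ a.e. in $\Omega$, dominated convergence gives
$$
\|(u(t)-U(t))_+\|_2\le\|u(t)-u_0\|_2+\|(u_0-t^{-\alpha}F)_+\|_2\longrightarrow0\qquad(t\to0).
$$
The left side is nonincreasing by Lemma 2, so it vanishes. This proves (b).

**Step 4: the lower bound.** Both $F$ and $LF=\alpha F$ are bounded, so Lemma 3 applies with $\varphi=F$. This gives the first inequality in (2).

Choose $T>0$ with $(t_0+T)^{-\alpha}\le\varepsilon t_0$. Then $U(t_0+T)\le u(t_0)$, and Lemma 2 gives the second inequality in (2). Positivity of $u$ follows from (2) and Step 2. For $t\ge t_0$,
$$
F\ \ge\ t^\alpha u(t)\ \ge\ (1+T/t)^{-\alpha}F\ \ge\ (1-\alpha T/t)\,F ,
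$$
which is (3). As $F\le M$, this proves (c).

**Step 5: uniqueness.** Let $G\in X$ be nonnegative and nonzero, with $LG=\alpha G$. Then $u=(1+t)^{-\alpha}G$ is a strong solution, and $t^\alpha u(t)\to G$. By (3), $G=F$. This completes (a).

**Step 6: regularity of the profile.** On a bounded $C^{1,1}$ domain with $N\ge2$, any $v\in X$ with $Lv\in L^\infty(\Omega)$ is Hölder continuous on $\overline\Omega$ and satisfies $|v|\le Cd^s$ [IMS, Theorems 1.1 and 4.4]. Since $LF$ is bounded, this gives (d) for such domains, exactly as in [V]. The Appendix gives an independent proof of (d) as stated, for all $N\geq1$. ∎

**Remark (the conjecture in [V, §6]).** By (b) and (2), $u(t)\asymp F$ for every $t>0$. Suppose $\Omega$ is a $C^{1,1}$ domain and $N\ge2$. The elliptic Hopf lemma says that a nonzero, nonnegative $v\in X\cap C(\overline\Omega)$ with $Lv\ge0$ satisfies $\inf_\Omega v/d^s>0$ ([IMP, Theorem 2.6]; see also [DQ]). Applying it to $F$ and using (d), we get $u(t)\asymp d^s$ for every $t>0$, as conjectured. Nothing else in this paper uses the Hopf lemma.

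## Appendix. A direct proof of (d)

This appendix replaces the citation in Step 6. The half-space solution and the idea of bending it into a barrier come from [IMS].

Formula (6), with the same justification, holds in $\Omega$ for any function that is $s$-Hölder on $\mathbb R^N$ and $C^2$ near $\overline\Omega$. The only change is that the integrand is $O(|h|^{-N-s})$ at infinity. In A1 and A2, $L$ denotes the pointwise expression (6).

**A1.** *If $|e|=1$ and $\ell(x)=(x\cdot e-1)_+^s$, then $L\ell=0$ where $\ell>0$.*

By polar coordinates and scaling, $L\ell(x)$ is a multiple of
$$
I=\text{p.v.}\int_{\mathbb R}\frac{\Phi(1-y_+^s)}{|1-y|^{1+sp}}\,dy .
$$
The half-line $y<0$ contributes $1/(sp)$. On $y>1+\delta$, substitute $y\mapsto1/y$. Replacing the new endpoint $1/(1+\delta)$ by $1-\delta$ costs $O(\delta^{p-sp})$, which tends to $0$. Therefore
$$
I=\frac1{sp}+\int_0^1\frac{(1-y^s)^{p-1}(1-y^{s-1})}{(1-y)^{1+sp}}\,dy
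=\frac1{sp}+\frac1{sp}\left[\frac{(1-y^s)^p}{(1-y)^{sp}}\right]_0^1=0 .
$$

**A2.** *If $\psi(x)=(|x|-r)_+^s$, then $|L\psi(x)|\le Cr^{-s}$ for $|x|>r$, where $C=C(N,s,p)$.*

By scaling, take $r=1$. Fix $x$ with $|x|>1$, and let $\ell$ be as in A1 with $e=x/|x|$. Then $\psi\ge\ell$, $\ \psi(x)=\ell(x)$, and both functions are $s$-Hölder with constant $1$. By A1 and the mean value theorem for $\Phi$,
$$
|L\psi(x)|\le2(p-1)\int_{\mathbb R^N}\frac{(\psi-\ell)(x+h)}{|h|^{N+2s}}\,dh .
$$
The numerator is at most $2|h|^s$, so the region $|h|>1$ contributes at most $C$.

For $|h|\le\rho\le1$ we have $|x+h|\le|x|+h\cdot e+\rho^2$. With $g(\tau)=(|x|-1+\tau)_+^s$, it follows that
$$
\begin{aligned}
\int_{|h|\le\rho}(\psi-\ell)(x+h)\,dh
&\le C\rho^{N-1}\int_{-\rho}^{\rho}\big(g(\tau+\rho^2)-g(\tau)\big)\,d\tau\\
&=C\rho^{N-1}\int_0^{\rho^2}\big(g(\tau+\rho)-g(\tau-\rho)\big)\,d\tau\ \le\ C\rho^{N+1+s}.
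\end{aligned}
$$
So the shell $\rho/2<|h|\le\rho$ contributes at most $C\rho^{1-s}$. Summing over $\rho=2^{-k}$, $k\geq0$, proves the claim.

**A3. The bound $F\le Ad^s$.** Let $r_0$ be the radius in the exterior ball condition, and fix $x_0\in\partial\Omega$. Place the origin at the centre of an exterior ball of radius $r_0$ touching at $x_0$. For $r\in(r_0/2,r_0)$, the function $\psi$ of A2 is smooth near $\overline\Omega$.

For $\sigma>0$, put $A=M\sigma^{-s}$ and $z=F-A\psi$. Then $z_+\in X$. Indeed, $z_+=(F-A\chi\psi)_+$ for any cutoff $0\le\chi\in C_c^\infty(\{|x|>r\})$ equal to $1$ on $\Omega$.

Let $x\in\Omega$, and let $y$ lie in the ball of radius $\sigma$ centred at $x+3\sigma x/|x|$. Then $|x-y|\le4\sigma$. Also $|y|\ge r+2\sigma$, so $z_-(y)\ge(2^s-1)M$. Lemma 1 and A2 now give, with $c=c(N,s,p)>0$,
$$
cM^{p-1}\sigma^{-sp}\int_\Omega z_+\le\mathcal E(F,z_+)-\mathcal E(A\psi,z_+)\le\big(\alpha M+Cr_0^{-s}M^{p-1}\sigma^{s-sp}\big)\int_\Omega z_+ .
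$$
For a small $\sigma$, independent of $x_0$ and $r$, this forces $z_+=0$. Letting $r\uparrow r_0$ gives $F(x)\le A|x-x_0|^s$. Taking a countable dense set of points $x_0\in\partial\Omega$ gives $F\le Ad^s$.

**A4. Hölder continuity.** For $0<|h|\le1$, let $F_h=F(\cdot+h)$ and
$$
v=(1+t)^{-\alpha}F,\qquad w=t^{-\alpha}F_h+A|h|^s,\qquad z=v-w .
$$
The function $v$ solves the evolution equation in $\Omega$, and $w$ solves it in $\Omega-h$. By A3, $F\le A|h|^s$ outside $\Omega-h$. So $z_+\in W^{s,p}(\mathbb R^N)$ vanishes outside $\Omega\cap(\Omega-h)$, and is a test function for both equations. By Lemma 1,
$$
\frac12\frac d{dt}\|z_+\|_2^2=\mathcal E(w,z_+)-\mathcal E(v,z_+)\le0 .
$$
Since $F_h>0$ in $\Omega-h$, dominated convergence gives $\|z_+\|_2\to0$ as $t\to0$. Hence $v\le w$ for all $t>0$. For $t\ge1$ this yields
$$
F-F_h\le\big((1+1/t)^\alpha-1\big)M+(1+t)^\alpha A|h|^s\le C\big(t^{-1}+t^\alpha|h|^s\big).
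$$
Take $t=|h|^{-\gamma}$ with $\gamma=s/(1+\alpha)=s(p-2)/(p-1)$, and apply the result to both $h$ and $-h$. We obtain $\|F-F_h\|_\infty\le C|h|^\gamma$. By mollification, $F$ has a representative in $C^\gamma(\mathbb R^N)$. This proves (d). ∎
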